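\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}{Example}

\def \R {\mathbf{R}}
\def \Z {\mathbf{Z}}
\def \CV {\mathcal V}
\def \G {\Gamma}
\def \D {\Delta}

\begin{document}

\title[Semi-angle and angle structures]
{Ideal triangulations of 3-manifolds; a short route from semi-angle to angle structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang and Rubinstein proved that a taut or semi-angle structure on an ideal triangulation of an atoroidal 3-manifold can be deformed to an angle structure exactly when a certain kind of branched normal class is absent. We give a short proof of their theorem. Once normal coordinates are written in terms of edge weights, a nearest point in a polytope supplies either the class or the deformation. To see that the class is branched, we count angles in one disk diagram over the dual spine and compare two cycles mod 2. No barriers, sweepouts or almost normal surfaces are needed. The only outside result used, beyond basic topology and linear algebra, is van Kampen's lemma.
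\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is the interior of a compact connected 3-manifold $N$ whose boundary consists of $c\ge 1$ tori or Klein bottles. It need not be orientable. As in \cite{kr2}, $M$ is \emph{atoroidal} if every $\pi_1$-injective map of a torus or Klein bottle into $N$ can be homotoped into $\partial N$.

Fix an ideal triangulation $\G$ of $M$ with $k$ tetrahedra, allowing self-identifications. The links of its $c$ ideal vertices are the \emph{peripheral surfaces}. They are parallel to the components of $\partial N$.

We recall the little normal surface theory that is needed. Label the vertices of a tetrahedron $1,2,3,4$. Write $t_1$ for the number of normal triangles cutting off the vertex $1$, and $x_{12}=x_{34}$ for the number of normal quadrilaterals missing the edges $12$ and $34$. Any formula written with these labels is meant for all their permutations. In the face $123$, the number of normal arcs cutting off the vertex $1$ is
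$$t_1+x_{14}.$$
The \emph{compatibility equations} say that each such number is the same from both sides of the face. Their real solutions $(t,x)$ form a subspace $\CV$ of $\R^{7k}$. A \emph{normal class} is a solution in non-negative integers.

Given a normal class, take the prescribed disks and pair off the arcs of each type across each face, in any way. The result is a closed \emph{normal surface} $S\to M$ representing the class. Near each of its vertices, $S$ winds one or more times around an edge of $\G$. If it winds more than once, the vertex is a \emph{branch point}. If there are no branch points, $S$ is \emph{immersed}. We call a class \emph{branched} if every surface representing it has a branch point.

Lackenby \cite{la2} asked when taut triangulations carry angle structures. The answer of Kang and Rubinstein \cite[Theorem 3.1]{kr2} has a linear half and a topological half. The linear half produces an obstructing normal class, using the canonical basis of $\CV$ from \cite{kr1} and a formal Euler characteristic. The shortest treatment of it that we know is that of Luo and Tillmann \cite[Theorem 3]{lt}, completed in \cite[Corollary 6.5]{hrs}. It combines these two tools with Farkas' lemma, and does not say whether the class is branched.

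That is the topological half. It rests on the strong 1-efficiency theorem \cite[Theorem 2.6]{kr2}, whose proof uses barriers, sweepouts, almost normal surfaces and compactifications of covering spaces, and treats three cases according to the image of the fundamental group. The later account in \cite{ghrs} also goes through almost normal surfaces and covering spaces.

We prove the topological half in Section 2 and the linear half in Section 3. The two arguments are independent, and neither quotes any of the results just mentioned.

\section{Efficiency and semi-angle structures}

A quadrilateral type $q$ determines the pair of opposite edges that it misses. So an assignment of dihedral angles, equal at opposite edges of each tetrahedron, is a vector $\theta=(\theta_q)$ in $\R^{3k}$.

\begin{df}
The \emph{angle equations} require that the three angles of each tetrahedron add up to $\pi$, and that the angles around each edge of $\G$ add up to $2\pi$. A solution is an \emph{angle structure} if it is positive, a \emph{semi-angle structure} if it is non-negative, and a \emph{taut structure} if every angle is $0$ or $\pi$.
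\end{df}

From now on $\G$ has a fixed semi-angle structure $\theta$, which may be taut.

\begin{df}
A quadrilateral of type $q$ is \emph{flat} if $\theta_q=0$. A \emph{flat class} is a normal class which has at least one quadrilateral, and all of whose quadrilaterals are flat.
\end{df}

The angles at two adjacent corners of a quadrilateral add up to $\pi-\theta_q$. So, in the wording of \cite[Theorem 3.1]{kr2}, a flat class is one having some quadrilaterals of angle sum $\pi$ and none of smaller angle sum.

Let $X$ be the 2-complex dual to $\G$, onto which $M$ deformation retracts. It has a vertex for each tetrahedron, an edge for each face and a polygon for each edge of $\G$. The link of a vertex of $X$ is the complete graph $K_4$. Its nodes are the faces of the tetrahedron. Its arcs, which are the \emph{corners} of polygons, are the edges of the tetrahedron. The seven embedded cycles of $K_4$ correspond to the seven normal disk types.

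Give each corner the length $\pi$ minus the dihedral angle. Lengths are non-negative, and the corners of an $n$-gon have total length $(n-2)\pi$. The cycle of a triangle has length $2\pi$, and the cycle of a quadrilateral $q$ has length $2\pi+2\theta_q$. A non-constant closed path without backtracking contains an embedded cycle, so:
\begin{equation}\label{girth}
\text{such a path in $K_4$ has length at least $2\pi$.}
\end{equation}

A map of 2-complexes is \emph{combinatorial} if it identifies each edge with an edge and each polygon with a polygon. Suppose a finite 2-complex $Y$ maps combinatorially to $X$. Write $Y_v$ for the link of a vertex $v$ and $|Y_v|$ for its total length. Then we have the Gauss--Bonnet formula
\begin{equation}\label{gb}
2\pi\chi(Y)=\sum_v\kappa(v),\qquad \kappa(v)=2\pi-\pi\chi(Y_v)-|Y_v|.
\end{equation}
Indeed, if $Y$ has $E$ edges, $F$ polygons and $n$ corners, then $\sum\chi(Y_v)=2E-n$ and $\sum|Y_v|=\pi n-2\pi F$.

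Give an immersed normal surface $S$ the cell structure dual to its normal disks. As there are no branch points, the retraction turns $S\to M$ into a combinatorial map $f:S\to X$. This maps the link of each vertex $p$ isomorphically onto the cycle $C_p$ of the corresponding disk. If all quadrilaterals of $S$ are flat, then every $C_p$ has length exactly $2\pi$.

Finally we recall van Kampen's lemma \cite[Section 2]{mw}. Every null-homotopic closed edge path in a 2-complex is the boundary path of a \emph{disk diagram}, that is, a finite contractible planar 2-complex $D$ with a combinatorial map to the given complex. If $D$ has as few polygons as possible, then this map is locally injective on each link.

\begin{lem}\label{inj}
Let $S$ be a connected immersed normal surface whose quadrilaterals, if any, are all flat. Then the map of universal covers $\tilde S\to\tilde X$ is injective on vertices.
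\end{lem}

\begin{proof}
If not, some edge path $\gamma$ in $\tilde S$ has distinct ends but closed image in $\tilde X$. This image bounds a disk diagram $D$. Among all such pairs $(\gamma,D)$, minimise first the number of polygons of $D$ and then the number of edges of $\gamma$.

Since $D$ is planar and is not a point, each link $D_v$ is a circle or a non-empty disjoint union of paths, some of which may be points. For a circle, $\kappa(v)\le 0$ by (\ref{girth}). For two or more paths, $\chi(D_v)\ge2$ and again $\kappa(v)\le0$. For a single path, $\kappa(v)=\pi-|D_v|\le\pi$. The curvatures add up to $2\pi$ by (\ref{gb}). So at some vertex $v$, other than the base point of the boundary path, $D_v$ is a single path of length less than $\pi$.

The boundary path passes through $v$ once, at an interior vertex $p$ of $\gamma$. The image of $D_v$ is a path $\lambda$ in $K_4$ without backtracking. Its ends are the nodes of $C_p$ given by the two edges of $\gamma$ at $p$. There are three possibilities.

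If $\lambda$ is a point, then $\gamma$ backtracks at $p$. Deleting this spur from $\gamma$ and from $D$ contradicts minimality.

Suppose the last corner of $\lambda$ lies in $C_p$. It belongs to a polygon $R$ of $D$, and the adjacent boundary edge $e$ of $D$ is a side of $R$. It also belongs to a polygon $R'$ of $\tilde S$. Both are copies of the same polygon of $\tilde X$, and the side $e$ of $R$ matches a side of $R'$ which is an edge of $\gamma$. Reroute $\gamma$ around the other sides of $R'$, and delete the interiors of $e$ and $R$ from $D$. The ends of $\gamma$ are unchanged, so this too contradicts minimality.

Otherwise, close up $\lambda$ by a shortest arc in $C_p$ between its ends. This arc has length at most $\pi$. Since the last corner of $\lambda$ is not in $C_p$, no backtracking is created. The closed path has length less than $2\pi$, contrary to (\ref{girth}).
\end{proof}

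\begin{thm}\label{branched}
If $M$ is atoroidal, then every flat class is branched.
\end{thm}

\begin{proof}
Suppose a flat class has an immersed representative, and let $f:S\to X$ be a component containing a quadrilateral. By (\ref{gb}), $\chi(S)=0$, so $S$ is a torus or Klein bottle. By Lemma \ref{inj}, an element of the kernel of $f_*$ fixes the vertices of $\tilde S$, so $f$ is $\pi_1$-injective. As $M$ is atoroidal, $f$ is homotopic to a composition $i\circ g$, where $g:S\to L$ is continuous and $i:L\to X$ is the combinatorial map of a peripheral surface.

Pass to the covers $X'$ of $X$ and $L'$ of $L$ corresponding to the images of $\pi_1(S)$. We obtain lifts $f':S\to X'$, $g':S\to L'$ and $i':L'\to X'$ with $f'\simeq i'\circ g'$. Lemma \ref{inj} applies to both $S$ and $L$. The maps $f'$ and $i'$ are the quotients of $\tilde S\to\tilde X$ and $\tilde L\to\tilde X$ by $\pi_1(S)$, so both are injective on vertices.

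Now $f'_*[S]=i'_*g'_*[S]$ in $H_2(X';\Z_2)$. Since $X'$ has no 3-cells, this is an equality of cellular cycles. Let $p$ be a vertex of $S$ dual to a quadrilateral, and count the corners at $f'(p)$ of the polygons in each cycle. On the left they are the four corners of $C_p$, because no other vertex of $S$ maps to $f'(p)$. On the right there are at most three, because at most one vertex of $L'$ maps to $f'(p)$, and it is dual to a triangle. This is a contradiction.
\end{proof}

\noindent{\bf Remarks}

1) For any immersed normal surface, (\ref{gb}) reads $\pi\chi(S)=-\sum_q\theta_qx_q$. So if $M$ is atoroidal, a connected immersed normal surface with $\chi\ge0$ has no quadrilaterals, and hence covers a peripheral surface. This is the strong 1-efficiency asserted in \cite[Theorem 2.6]{kr2}.

2) Lemma \ref{inj} is a relative form of the weight test of Gersten \cite{ge} and Pride \cite{pr}. Angles on spines were used by Lackenby \cite{la1}. Gauss--Bonnet is applied to a compressing disk in one of the cases of \cite[Theorem 2.6]{kr2}, and in Dunfield's incompressibility criterion \cite[Theorem 20]{ti}. The saving here comes from allowing $\gamma$ to have distinct ends. This gives an embedding as well as $\pi_1$-injectivity, and then a count mod 2 can do the work of the sweepout.

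\section{From semi-angle structures to angle structures}

We can now prove the theorem of Kang and Rubinstein.

\begin{thm}\label{main}
Suppose that $\G$ has a taut or semi-angle structure $\theta$. Then $\G$ has an angle structure if and only if it has no flat class. In that case the angle structures form a convex set of dimension $k+c$, with $\theta$ in its closure.

If $M$ is atoroidal, then $\G$ has an angle structure if and only if it has no branched flat class.
\end{thm}

\begin{proof}
The last sentence follows from the first by Theorem \ref{branched}. Let $U\subset\R^{3k}$ be the solution space of the homogeneous angle equations, so that the angle structures are the positive vectors in $\theta+U$.

\medskip
\noindent{\bf Claim 1.}
{\it Choose a real number $h$ for each tetrahedron and a real number $z$ for each edge of $\G$, and in each tetrahedron put
\begin{equation}\label{coords}
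x_{12}=h-z_{12}-z_{34},\qquad t_1=z_{12}+z_{13}+z_{14}-h.
\end{equation}
Then $(h,z)\mapsto(t,x)$ is an isomorphism onto $\CV$. The quadrilateral parts $x$ of the vectors in $\CV$ form exactly the subspace $U^\perp$.}

\smallskip
In a single tetrahedron, (\ref{coords}) is a linear map $\R^7\to\R^7$. Substitution shows that its inverse is
$$2z_{12}=t_1+t_2+x_{13}+x_{14},\qquad 2h=t_1+t_2+t_3+t_4+2(x_{12}+x_{13}+x_{14}).$$
So $2z_{12}$ is the weight of the edge $12$. In the face $123$, the edge weights and the arc numbers determine one another, since
$$t_1+x_{14}=z_{12}+z_{13}-z_{23},\qquad 2z_{12}=(t_1+x_{14})+(t_2+x_{24}).$$
Hence the compatibility equations hold if and only if the weights agree across every face, that is, if and only if $z$ is a function on the edges of $\G$. This proves the first assertion.

For the second, multiply the angle equation of each tetrahedron by its $h$ and that of each edge by its $-z$, and add. The coefficient vector of the sum is the vector $x$ in (\ref{coords}). These vectors $x$ therefore make up the row space of the angle equations, which is $U^\perp$.

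\medskip
\noindent{\bf Claim 2.}
{\it There is an angle structure or a flat class, but not both.}

\smallskip
Suppose $\alpha$ is an angle structure and $(t,x)$ is a flat class. Then $\alpha-\theta\in U$ and $x\in U^\perp$, which gives the contradiction $0<\alpha\cdot x=\theta\cdot x=0$.

If no quadrilateral type is flat, then $\theta$ is itself an angle structure. Otherwise let $K\subset\R^{3k}$ be the simplex spanned by the unit coordinate vectors $\varepsilon_q$ of the flat types $q$. Let $P$ be orthogonal projection onto $U$, and let $u$ be the point of $P(K)$ nearest to the origin.

If $u\ne0$, then by convexity every flat type $q$ satisfies
$$u_q=u\cdot\varepsilon_q=u\cdot P\varepsilon_q\ge u\cdot u>0.$$
So $u$ increases every zero angle, and $\theta+su$ is an angle structure for small $s>0$.

If $u=0$, then the rational polytope $K\cap U^\perp$ is non-empty, and so contains a rational point $x$. By Claim 1, $x$ comes from some $(h,z)$, which we can take to be rational and then scale to be integral. Adding $2n$ to every $h$ and $n$ to every $z$ leaves $x$ unchanged and adds $n$ to every triangle coordinate. For a large integer $n$, the result is a flat class.

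\medskip
\noindent{\bf Claim 3.}
{\it The dimension of $U$ is $k+c$.}

\smallskip
The sum of all dihedral angles of $\theta$ is $2\pi$ per tetrahedron and also $2\pi$ per edge. So $\G$ has $k$ edges, and $\dim\CV=2k$ by Claim 1. When $x=0$, the compatibility equations say that $t$ is constant on each peripheral surface. The projection of $\CV$ onto $U^\perp$ thus has a kernel of dimension $c$, and $\dim U=3k-(2k-c)=k+c$.

\smallskip
Finally, the angle structures form an open convex subset of $\theta+U$. If $\alpha$ is one of them, then so is $\theta+s(\alpha-\theta)$ for $0<s\le1$.
\end{proof}

\noindent{\bf Remarks}

1) The first arXiv version of \cite{kr2} gives the dimension as $k$. The correct value is $k+c$, as is known from \cite[Corollary 4]{lt}; see also Example 1.

2) The statement of Claim 1 is not new. Up to signs, (\ref{coords}) lists the coordinates of a combination of the tetrahedral and edge solutions of \cite{kr1}; see \cite[Lemma 7]{lt}. The description of $U^\perp$ appears in \cite[Theorem 2.2]{lu}, and an appendix to that paper has another account of the basis theorem. Recovering arc numbers from edge weights is classical, and the same formula is used in the rank computation of \cite[Section 3]{fg}. Writing down the inverse of (\ref{coords}) is what reduces all this to a few lines.

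3) The nearest point argument in Claim 2 is the standard proof of Gordan's theorem of the alternative \cite{go}.

\section{Examples}

\begin{ex}
For Thurston's triangulation of the Figure 8 knot space, $k=2$ and $c=1$. There are four angle equations in six unknowns. They are dependent, since the two edge equations add up to twice the sum of the two tetrahedral ones. The regular tetrahedra give a positive solution, so the angle structures have dimension greater than $k$. By Theorem \ref{main} the dimension is $3$.
\end{ex}

\begin{ex}
Suppose $\G$ has an edge $e$ of degree two, as in the first example of \cite{kr2}. Both angles at $e$ must be $\pi$. Put $z=1$ on $e$ and $z=0$ on the other edges, and for each tetrahedron let $h$ be the number of its edges identified to $e$. In a tetrahedron containing $e$, (\ref{coords}) gives $h$ copies of each of the two flat quadrilaterals and none of the third. There are no quadrilaterals elsewhere. After adding peripheral surfaces, we have a flat class.
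\end{ex}

\section{Epilogue}

We end with two observations on what the proof has used.

\medskip
\noindent{\bf Observation 1}

Irreducibility of $M$ and incompressibility of $\partial N$, which are standing assumptions in \cite{kr2}, were never needed. Atoroidality was used once, in Theorem \ref{branched}.

\medskip
\noindent{\bf Observation 2}

The criterion in the form given in \cite[Corollary 6.5]{hrs}, which does not mention branch points, is proved in full by Claims 1 and 2. These use no Euler characteristic, and they replace the appeals to the basis theorem and to Farkas' lemma by one change of coordinates and one nearest point. The results of Section 2 serve only to show that the obstruction is branched. They show it in the strong sense that no way of gluing up its disks is an immersion, so Theorem \ref{main} also holds if a class is called branched as soon as one representative has a branch point.

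\end{document}
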